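\documentclass[a4paper,11pt]{article}

\usepackage[top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PW}{\mathcal{P}(W)}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\sep}{\langle \alpha, \beta \rangle}
\newcommand{\Sper}{\mathrm{Sper}\,}

\title{On the Pierce-Birkhoff Conjecture for Smooth Affine Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

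\begin{document}

\maketitle

\begin{abstract}
\noindent We will prove that on a non-singular three-dimensional affine variety over $\R$, every piecewise polynomial function of class $C^2$ is a finite supremum of infima of polynomial functions, whatever the degrees and the partition. Every continuous one is a finite supremum of infima of functions $p+\sqrt[3]{q}$ with $p,q$ polynomial. Both statements follow from a three-dimensional case of the Connectedness Conjecture: it holds for functions whose cubes lie outside the separating ideal.
\end{abstract}

\section{Introduction}

The following problem goes back to work of G.~Birkhoff and R.~S.~Pierce from 1956.

\begin{conjecture}{(Pierce, Birkhoff)}
Every piecewise polynomial function on $\R^n$ is sup-inf-definable.
\end{conjecture}

We need these notions on an arbitrary real algebraic set $W$, with coordinate ring $\PW$.

\begin{definition}
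A function $\varphi\colon W\to\R$ is \textbf{piecewise polynomial} if $W$ is covered by finitely many closed semialgebraic sets on each of which $\varphi$ agrees with an element of $\PW$. It is \textbf{sup-inf-definable} if $\varphi=\sup_i\inf_j h_{ij}$ for finitely many $h_{ij}\in\PW$.
\end{definition}

In 1984, L.~Mah\'e \cite{Mah1} settled the case $n=2$. In 1989, J.~J.~Madden \cite{Madd} reduced the problem to a statement about the separating ideal $\sep$ of two points of the real spectrum. F.~Lucas, Madden, D.~Schaub and M.~Spivakovsky \cite{LMSS1} deduced this statement from their Connectedness Conjecture, which asks that $\alpha$ and $\beta$ lie in a connected set avoiding the zeros of finitely many given functions outside $\sep$. S.~Wagner \cite{Wag} proved both conjectures for non-singular surfaces over real closed fields, and \cite{LMSS2} extended this to excellent regular rings of dimension two. In three variables, Mah\'e \cite{Mah2} obtained a sup-inf expression outside finitely many arbitrarily small balls. Lucas, Schaub and Spivakovsky \cite{LSS} treated separating ideals of height at most two and, in height three, pairs which have complexity at most one or whose separating ideal contains a coordinate. Z.~Lai and L.-H.~Lim \cite{LL} proved the Pierce-Birkhoff Conjecture for hyperplane partitions. In 2026, Lai, Lim and J.~Ren \cite{LLR} disproved it in general; they report counterexamples from dimension five on.

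In the present paper, we extend Wagner's theorem to non-singular threefolds over $\R$, at the cost of a cube. We show that the conclusion of the Connectedness Conjecture holds, for every pair with $\sep\neq\PW$, as soon as the \emph{cubes} of the given functions lie outside $\sep$ (Theorem \ref{main}). It follows that the Pierce-Birkhoff Conjecture holds on such varieties, in particular on $\R^3$, for all functions of class $C^2$. It also holds for all continuous piecewise polynomial functions if cube roots are admitted (Corollary \ref{PB}). Nothing is assumed about the degrees or about the singularities of the partition. We do not settle the conjecture itself in dimension three, which would require removing the cube, and we do not treat other real closed fields.

As in \cite{LMSS2}, we work with the valuation ideals common to $\alpha$ and $\beta$. As in \cite{Mah1}, we treat the derivative of a function with respect to one variable before the function itself. The new ingredient is a counting argument based on inequalities of Lech and Teissier.

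\section{Separating Ideals and Connectedness}

Throughout, $W$ is a non-singular real algebraic set of pure dimension three. For a semialgebraic set $U\subset W$, let $\tilde U$ be the corresponding constructible subset of $\Sper\PW$. It is connected if $U$ is (\cite{BCR}, Proposition 7.5.1). For $\alpha,\beta\in\Sper\PW$, the \textbf{separating ideal} $\sep$ is generated by the elements $a$ with $a(\alpha)\ge0\ge a(\beta)$. We use the following facts from \cite{Madd} (see also \cite{Wag}, Sections 2 and 3).

\begin{proposition}{(Madden)}\label{madden}
\begin{enumerate}
\item[a)] $\sep$ is convex for $\alpha$ and for $\beta$, and they induce the same total ordering on $\PW/\sep$. If $\sep$ is proper, its radical is a real prime ideal.
\item[b)] For $a\in\sep$, there is $h\in\PW$ with $h(\alpha)\ge|a(\alpha)|$ and $h(\beta)\le0$.
\item[c)] Let $\varphi$ be a semialgebraic function and $\mathcal H$ a set of semialgebraic functions on $W$. Suppose that for all $\alpha,\beta$ some $h\in\mathcal H$ satisfies $h(\alpha)\ge\varphi(\alpha)$ and $h(\beta)\le\varphi(\beta)$. Then $\varphi=\sup_i\inf_jh_{ij}$ for finitely many $h_{ij}\in\mathcal H$.
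\end{enumerate}
\end{proposition}

Madden states c) for $\mathcal H=\PW$, but his proof is general. For fixed $\alpha$, compactness of the constructible topology gives a finite infimum which is $\le\varphi$ everywhere and equal to $\varphi$ at $\alpha$. By compactness again, $\varphi$ is the supremum of finitely many of these infima.

The next result is contained in \cite{LSS}, Section 3.

\begin{theorem}{(Lucas, Schaub, Spivakovsky)}\label{lowheight}
Suppose that $\sqrt{\sep}$ is a prime ideal of height at most two, and let $\G\subset\PW\setminus\sep$ be finite. Then $\alpha$ and $\beta$ lie in a connected subset of $\Sper\PW$ on which no element of $\G$ vanishes.
\end{theorem}

\section{Arcs and Levels}

In Sections 3--6, we fix $\alpha,\beta$ such that the radical of $I:=\sep$ has height three, and hence is the ideal of a point $o\in W$. We also fix a finite set $\G\subset\PW$ with $g^3\notin I$ for all $g\in\G$. Let $U_\alpha,U_\beta$ be the connected components of $\{\prod_{g\in\G}g\ne0\}\subset W$ with $\alpha\in\tilde U_\alpha$ and $\beta\in\tilde U_\beta$. Our aim is to show that $U_\alpha=U_\beta$. This is clear if no $g\in\G$ vanishes at $o$, so we exclude that case.

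Let $(A,\m)$ be the local ring of $W$ at $o$. We write $I$ also for $IA$; this does not change the quotient ring. As a finite-dimensional totally ordered real vector space, $A/I$ has a basis of positive elements $b_0=1,b_1,\dots,b_r\in\PW$, each infinitesimal with respect to the preceding one. The elements $b_1,\dots,b_r$ span $\m/I$.

\begin{lemma}\label{arcs}
Each of $U_\alpha,U_\beta$ contains an analytic half-arc tending to $o$ along which $b_i>0$, $b_{i+1}/b_i\to0$, and $a/b_r\to0$ for all $a\in I$.
\end{lemma}

\begin{proof}
Let $a$ run through a finite set of generators of $I$. For every real $\varepsilon>0$, the inequalities $b_i>0$, $b_{i+1}<\varepsilon b_i$, $|a|<\varepsilon b_r$ and $\mathrm{dist}(\cdot,o)<\varepsilon$ hold at $\alpha$, and hence at some point of $U_\alpha$. So $(o,0)$ lies in the closure of the graph of $(b_{i+1}/b_i,\,a/b_r)_{i,a}$ over $U_\alpha\cap\{b_0,\dots,b_r>0\}$. Apply the curve selection lemma, and do the same for $\beta$.
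\end{proof}

Until the end of Section 6, the letters $\alpha$ and $\beta$ denote these two arcs.

\begin{definition}
Let $I_j:=I+\R b_j+\dots+\R b_r$, and $I_{r+1}:=I$. The elements of $I_j\setminus I_{j+1}$ have \textbf{level} $j$. Let $J\ge1$ be the largest level occurring in $\G$. Elements of level at most $J$ are called \textbf{large}.
\end{definition}

\begin{remarks}\label{compare}
An element of level $j$ is asymptotic to $cb_j$, with the same constant $c\neq0$ on both arcs. This has three consequences.
\begin{enumerate}
\item[(i)] If $\mathbf a\in A^k$ has an entry outside $I$, then $\mathbf a$ has the same \textbf{limit direction} $\lim\mathbf a/|\mathbf a|$ on both arcs.
\item[(ii)] For $j\le r$, the set $I_j$ consists of the elements which are $O(b_j)$ on $\alpha$. So it is an ideal.
\item[(iii)] If $a'\notin I$ and $a'=O(a)$ on $\alpha$, then $a\notin I$. In particular, no product of three large elements lies in $I$.
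\end{enumerate}
\end{remarks}

Put $x:=b_1$. Then $x\notin\m^2$, since elements of $\m^2$ are $O(x^2)$. We parametrize both arcs by $x>0$ and write $\nu_\gamma$ for the order in $x$ along $\gamma\in\{\alpha,\beta\}$. For $1\le j\le J$, let
\[ \ell_j:=\dim_\R A/(I_j+xA). \]

\begin{lemma}\label{window}
The numbers $\nu_\alpha(b_i)$ with $i<j$ represent at least $\ell_j$ classes modulo $\Z$.
\end{lemma}

\begin{proof}
Multiplication by $x$ on $A/I_j$ has a cokernel, and hence a kernel, of dimension $\ell_j$. The kernel is spanned by the $b_i$ with $\nu_\alpha(b_j)-1\le\nu_\alpha(b_i)<\nu_\alpha(b_j)$. Their orders are distinct modulo $\Z$.
\end{proof}

Let $\mathfrak a,\mathfrak b$ be proper ideals of finite colength in the two-dimensional regular local ring $\bar A=A/xA$. For general $\R$-linear combinations $f,g$ of their generators, $\dim\bar A/(f,g)$ is the mixed multiplicity $e(\mathfrak a|\mathfrak b)$, see \cite{Tei1}. Teissier \cite{Tei2} proved $e(\mathfrak a|\mathfrak b)^2\le e(\mathfrak a)e(\mathfrak b)$, and Lech \cite{Lech} proved $e(\mathfrak a)\le2\dim\bar A/\mathfrak a$. Hence the condition
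\begin{equation}\label{lech}
\dim_\R A/(x,f,g)\le2\sqrt{\ell_i\ell_j}
\end{equation}
holds for some $(f,g)\in I_i\times I_j$. It depends only on the classes of $f,g$ modulo a fixed power of $\m$, and it is Zariski open in these classes.

\begin{lemma}\label{family}
There are a regular system of parameters $(x,y,z)$ of $A$ and a finite set $\F\ni1,z$ of large elements, positive on both arcs, with the following properties.
\begin{enumerate}
\item[a)] Every level $0,\dots,J$ occurs in $\F$.
\item[b)] For $f\in\F\setminus\{1\}$, the derivative $f_z$ has smaller level than $f$.
\item[c)] Each of these derivatives, and each $g\in\G$, is a unit or, up to sign, a sum of members of $\F$ of its own level.
\item[d)] Any two distinct members of $\F$ of levels $i,j\ge1$ satisfy (\ref{lech}).
\end{enumerate}
\end{lemma}

\begin{proof}
Call $f\in I_i$ \emph{general} if for each $j$ with $1\le j\le J$, some $g\in I_j$ satisfies (\ref{lech}). Choose a general positive $z$ of level $1$, independent of $x$ modulo $\m^2$, and then choose $y$. The Zariski open condition $f_z\notin I_j$ on $f\in I_j$ is non-empty, because $I_j$ contains a power of $z$ but not $1$.

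We start with $\{1,z\}$ and treat $j=J,J-1,\dots,1$ in turn. We have to decompose finitely many elements $a$ of level $j$: the element $b_j$, some elements of $\G$, and the derivatives of some members already chosen. We may assume $a>0$. Write $a=f+f'+f''$ with three positive summands of level $j$. The possible pairs $(f,f')$ form a non-empty Euclidean open set, and any two of the summands can serve as its coordinates. So we can require that the summands be general, satisfy b), and satisfy (\ref{lech}) with each other and with all earlier members other than $1$. We add them to $\F$.
\end{proof}

We list $\F$ by increasing level, beginning with $1,z$.

\section{Charts}

We use $(x,y,z)$ as real and complex analytic coordinates near $o$. Along the arcs, $y$ and $z$ are convergent Puiseux series in $x$. Changing these series in sufficiently high order affects neither Lemma \ref{arcs} nor finitely many given leading terms. So we may assume that $y(\alpha)\neq y(\beta)$, and that the coordinates $w$ introduced below do not vanish on the arcs.

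Consider variables $t,w,s$ which are given on both arcs as non-zero real Puiseux series, with $t=x^{1/n}>0$. A \emph{monomial} will mean a Laurent monomial in $t,w,s$. It is \textbf{small} if it has positive order on both arcs. A \textbf{small series} is a convergent real power series without constant term in finitely many small monomials. We put $\lambda_\gamma:=\nu_\gamma(w)$ and $\mu_\gamma:=\nu_\gamma(s)$, and we let $\Sigma\subset\R^2$ be the segment from $(\lambda_\alpha,\mu_\alpha)$ to $(\lambda_\beta,\mu_\beta)$. The \emph{order at} $(\lambda,\mu)$ of $t^aw^bs^c$ is $a/n+b\lambda+c\mu$.

\begin{definition}
A \textbf{chart} consists of such variables and a substitution, valid on both arcs,
\[ x=t^n,\qquad y=\eta(t)+\omega,\qquad z=\zeta(t,w)+s. \]
Here $\eta$ and $\zeta$ are small series in monomials in the variables shown, and $\pm\omega$ is a small monomial in $t,w$ which involves $w$. We require that $s$ be small and have the same sign on both arcs, and that \emph{the leading terms of $w$ on the two arcs be different}. Moreover, a chart is declared to be of one of two types.
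\begin{enumerate}
\item[I.] $\omega=w$, and the monomials used in $\zeta$ have non-negative $w$-exponent. The substitution is injective on the set
\[ |w|\le x^{\min(\lambda_\alpha,\lambda_\beta)-\varepsilon},\qquad|s|\le x^{\min(\mu_\alpha,\mu_\beta)-\varepsilon}. \]
\item[II.] $w>0$ on both arcs. The substitution is injective on the union of the sets $|w|=x^\lambda$, $|s|\le x^\mu$, taken over all $(\lambda,\mu)$ within distance $\varepsilon$ of $\Sigma$.
\end{enumerate}
Injectivity is required for some $\varepsilon>0$ and all small $x>0$, with $w,s$ complex and $t$ running through all $n$ complex roots of $t^n=x$.
\end{definition}

Every $f\in A$ becomes a constant plus a small series, and thus a sum of \emph{terms}, that is, real multiples of distinct monomials. Their $s$-exponents are non-negative, and in type I so are their $w$-exponents. By Dickson's lemma, any part of this expansion is a finite sum of some of its own terms, each multiplied by a convergent series in the small monomials of the substitution. Hence it suffices to estimate terms one at a time. We will do so without further comment.

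Let $M$ be the group $\langle t,s\rangle$ in type I and $\langle t,w,s\rangle$ in type II. Each of its elements has the same sign on both arcs. Let $M_0\subset M$ consist of the monomials which have the same finite non-zero limit on both arcs. Then $M/M_0$ is torsion-free. Since the leading terms of $w$ differ,
\begin{equation}\label{nofree}
\text{no element of $M_0$ other than $1$ is free of $s$.}
\end{equation}
So $M_0$ has a generator $u$ which is $1$ or has positive $s$-exponent. Let $u_0$ be its limit.

\begin{definition}
An element $f\in A$ is \textbf{good} if
\[ f=m_f\,\big(P(u)+\text{small terms}\big) \]
with $m_f\in M$ and a real polynomial $P$ such that $P(0)P(u_0)\ne0$. If $u=1$, we take $P$ constant. If $P$ is constant, $f$ is called \textbf{monomial}. The \textbf{height} of $f$ is the $s$-exponent of $m_f$.
\end{definition}

If $f$ is good, then $f\sim P(u_0)m_f$ on both arcs, and the limit $\nabla f$ of $(wf_w,sf_s)/f$ is the same on both arcs. Units are good. If $f,f'$ are good, positive and of the same level, then $m_f/m_{f'}\in M_0$, and so $f+f'$ is good.

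\begin{definition}
Let $\F'\ni1,z$ be an initial segment of $\F$. A chart is \textbf{adapted} to $\F'$ if
\begin{enumerate}
\item[(i)] all members of $\F'$ are good;
\item[(ii)] some $Q\in\F'$ is monomial of height $1$;
\item[(iii)] in type II, there is $E\in\F'$ of height $0$ such that $m_E$ involves $w$ and $\nabla E,\nabla Q$ are linearly independent.
\end{enumerate}
\end{definition}

\begin{lemma}\label{start}
There is a chart of type I adapted to $\{1,z\}$.
\end{lemma}

\begin{proof}
Let $\delta$ be the order of $y(\alpha)-y(\beta)$. Let $\eta$ be the sum of the terms of $y(\alpha)$ of order less than $\delta$, and let $n$ be the least common denominator of their exponents. Put $w=y-\eta$ and $s=Q=z$. The $n$ conjugates of $\eta$ differ pairwise in order less than $\delta=\min(\lambda_\alpha,\lambda_\beta)$, which gives injectivity.
\end{proof}

The next lemma is a step of the Newton-Puiseux algorithm, performed on both arcs at once.

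\begin{lemma}\label{newton}
Let $F\in A$ be positive on both arcs. Suppose that $F=m(P(u)+\text{small terms})$, where $m\in M$, $u\neq1$, and $u_0$ is a simple root of $P$. Write $u=s^i/\chi$ with $\chi\in\langle t,w\rangle$. Then there is a chart of the same type in which $F$ is monomial of height $1$. In it, every previously good $f$ is monomial of height $0$, and its monomial arises from $m_f$ by substituting $\chi^{1/i}$ for $s$.
\end{lemma}

\begin{proof}
Put $\chi'=\chi^{1/i}$, taken positive on the arcs. Since $M/M_0$ is torsion-free, $\langle t,w\rangle$ has index $i$ in the lattice $\langle t,w,\chi'\rangle$. Choose a basis $t',w'$ of this lattice with $x=t'^{n'}$, $n'>0$. In type I, where $\chi$ is a power of $t$, take $w'=w$. Giving a value to $(t',w')$ amounts to giving values to $t,w$ and choosing an $i$-th root of $\chi$.

On both arcs, $s/\chi'$ tends to the same real number $c$, and $c^i=u_0$. After the substitution $s=\chi'(c+\xi)$, the function $F/m$ is a convergent series in $\xi$ and in small monomials in $t',w'$. It reduces to $P((c+\xi)^i)$ when these monomials are set to zero. By the implicit function theorem, it vanishes at a small series $\xi=\psi(t',w')$. In type I, all these monomials have non-negative $w$-exponent. Put
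\[ s'=s-\chi'(c+\psi),\qquad\zeta'=\zeta+\chi'(c+\psi). \]
Then $s'\neq0$ on the arcs, because $F\neq0$ there, and $s'/\chi'$ is small. This gives the assertion on $f$, and it gives $F=m(t,w,\chi')\,(s'/\chi')\,(c'+\text{small terms})$ with $c'\neq0$. As $F>0$, the sign of $s'$ is the same on both arcs. The leading terms of $w'$ differ, because those of $w$ do.

For small $\varepsilon$, the new domain is mapped into the old one, and $s/\chi'\to c$ uniformly on it. So $(t,w,s)$ determines the root $\chi'$, and the new substitution is injective.
\end{proof}

\section{Counting Intersections}

Fix a chart adapted to $\F'\neq\F$, and let $F$ be the next member of $\F$. Write $F=F_0+F_+$, where $F_0$ collects the terms free of $s$. By Lemma \ref{family}, $F_s=F_z$ is good. So, with $\tau:=s\,m_{F_z}$, there is a polynomial $R$ with $R(0)\neq0$ such that
\[ F_+=\tau\,\big(R(u)+\text{small terms}\big). \]
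Let $S=\{m_1,\dots,m_k\}$ be the set of those terms of $F_0$ which, on at least one arc, have the least order among all terms of $F$. Their $w$-exponents are distinct, say $p_1<\dots<p_k$. Put $\vv:=(m_1,\dots,m_k,\tau)$. On both arcs,
\begin{equation}\label{jet}
(F,\ wF_w,\ sF_s)=\Big(\sum m_i+\rho_0\tau,\ \sum p_im_i+\rho_1\tau,\ \rho_2\tau\Big)+o(|\vv|),
\end{equation}
with the same constants $\rho_0,\rho_1,\rho_2$. We have $\rho_2\neq0$, and $\rho_1=0$ in type I. Each $m_i$ is comparable with $|\vv|$ on at least one arc. Hence, if $\vv$ has the same limit in projective space on both arcs, then each $m_i/m_1$ has the same finite non-zero limit on both arcs.

Let $H\ge1$ be the largest height in $\F'$, and let $G$ be the first member of height $H$. Let $\B$ be the set of classes of the monomials $m_f$, $f\in\F'$, in $M/\langle x\rangle$. The height divides $\B$ into at most $H+1$ \emph{rows}. Let $T$ be a row of maximal cardinality.

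\begin{proposition}\label{count}
Suppose $S\neq\emptyset$. Put $D:=p_k$ in type I and $D:=p_k-p_1$ in type II. Then
\[ nD<3|T|\qquad\text{and}\qquad nHD<2|\B|. \]
\end{proposition}

\begin{proof}
We may assume $D>0$. We first show that
\begin{equation}\label{lower}
nHD\le\dim_\R A/(x,F,G).
\end{equation}
For small $x>0$, the right-hand side is the number of complex solutions $(y,z)$ of $F=G=0$ near the origin, counted with multiplicity. Since the chart is injective, it suffices to find $HD$ solutions in its domain for each of the $n$ values of $t$.

Consider type II. Let $m_1$ have least order on $\gamma$, and let $m_k$ have least order on $\gamma'$. Then $\lambda_{\gamma'}\le\lambda_\gamma$. For a sufficiently small $\delta>0$, put
\[ \sigma=(\lambda_\gamma+\delta^2,\ \mu_\gamma+\delta),\qquad\sigma'=(\lambda_{\gamma'}-\delta^2,\ \mu_{\gamma'}+\delta). \]
Then $m_1$ is the only term of $F$ of least order at $\sigma$, and $m_k$ is the only one at $\sigma'$. If $u\neq1$, then $u$ has positive order at both points. So along the segment $[\sigma,\sigma']$, the only term of $G$ of least order is the one with monomial $m_G$.

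The sets $|w|=x^\lambda$, $|s|\le x^\mu$ with $(\lambda,\mu)\in[\sigma,\sigma']$ form a family of discs over an annulus in the $w$-plane. By Rouch\'e's theorem, $G$ has exactly $H$ zeros in each disc, and none on its boundary. The product $\Phi(w)$ of the values of $F$ at these zeros is holomorphic. It equals $m_1^H(1+o(1))$ on the inner circle and $m_k^H(1+o(1))$ on the outer circle. So $\Phi$ has $HD$ zeros, and these account for $HD$ solutions of $F=G=0$.

In type I, we use instead the polydisc $|w|\le x^\lambda$, $|s|\le x^\mu$ with $(\lambda,\mu)=\sigma'$. Since $m_G$ is free of $w$ and no negative powers of $w$ occur, $G$ again has $H$ zeros over each $w$. Now $\Phi$ is holomorphic on a disc and has $Hp_k$ zeros. This proves (\ref{lower}).

Let $i$ and $j$ be the levels of $G$ and $F$. Every level below $j$ occurs in $\F'$, so $\ell_j\le|\B|\le(H+1)|T|$ by Lemma \ref{window}. Members of level below $i$ have height below $H$, so in the same way $\ell_i\le H|T|$ and $\ell_i<|\B|$. By (\ref{lower}) and (\ref{lech}), we have $nHD\le2\sqrt{\ell_i\ell_j}$. This gives the second inequality, and also
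\[ nD\le2\sqrt{1+1/H}\;|T|<3|T|. \qedhere \]
\end{proof}

Proposition \ref{count} will allow us to apply the pigeonhole principle, in combination with the following observation.

\begin{lemma}\label{pigeon}
Let $v\in M$ satisfy $\nu_\alpha(v)\nu_\beta(v)\le0$. Suppose that two products of at most three members of $\F'$ have monomials which are congruent modulo $\langle x,v\rangle$, but not modulo $\langle x\rangle$. Then $v\in M_0$.
\end{lemma}

\begin{proof}
Name the products $\Pi,\Pi'$ so that the quotient of their monomials is $x^cv^e$ with $c\ge0$. Then $e\neq0$. By Remarks \ref{compare}, the pair $(\Pi,x^c\Pi')$ has the same limit direction on both arcs. So $|v|$ has the same limit in $[0,\infty]$ on both arcs. By hypothesis, this limit is neither $0$ nor $\infty$.
\end{proof}

\section{The Inductive Step}

We keep the notation of the last section. Note that $Q_z$ and $F_z$ are large, and that $Q/Q_z\sim s$ on both arcs. For $f,g\in A$, the Jacobian $\{f,g\}:=f_yg_z-f_zg_y$ lies in $A$, and
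\begin{equation}\label{jac}
\{f,g\}=\kappa\,(wf_w\cdot sg_s-sf_s\cdot wg_w),\qquad\kappa:=\frac1{s\,w\,\omega_w}.
\end{equation}
Since $s$ and $\omega$ are small, $|\kappa|\to\infty$ on both arcs. We first reduce to the case $|S|\le1$.

\begin{lemma}\label{typeII}
In type II, we have $|S|\le1$.
\end{lemma}

\begin{proof}
Suppose $|S|=2$. By (\ref{jac}) and the independence of $\nabla E$ and $\nabla Q$,
\[ \big(F\{E,Q\},\ E\{F,Q\},\ Q\{F,E\}\big)=\kappa EQ\,\big(L(F,wF_w,sF_s)+o(|\vv|)\big), \]
with the same invertible linear map $L$ on both arcs. The first entry dominates $FEQ$, so it is not in $I$. The linear map of $\vv$ in (\ref{jet}) is invertible too, since $p_1\neq p_2$ and $\rho_2\neq0$. Hence $\vv$ has the same projective limit on both arcs. So $m_2/m_1$ has the same finite non-zero limit on both, contrary to (\ref{nofree}).

Suppose $|S|\ge3$. Two exponents in $S$ differ by some $d$ with $0<d\le D/2$. Let $v$ be the monomial of the quotient of the two terms. By the definition of $S$, we have $\nu_\alpha(v)\nu_\beta(v)\le0$. By Proposition \ref{count}, the group $\langle t,w\rangle/\langle x,v\rangle$ has order $nd<2|T|$.

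Let $f$ run through members of $\F'$ representing the row $T$. If all their monomials have the same $w$-exponent, consider the products $f$ and $Ef$. Otherwise, let $f_-,f_+$ be representatives with the least and the greatest $w$-exponent, and consider the products $f_-^2f$ and $f_+^2f$. In either case we obtain $2|T|$ monomials which have a common $s$-exponent and are distinct modulo $\langle x\rangle$. Two of them are congruent modulo $\langle x,v\rangle$. By Lemma \ref{pigeon}, $v\in M_0$, again contrary to (\ref{nofree}).
\end{proof}

In type I, a row has at most $n$ elements. So Proposition \ref{count} shows that all exponents in $S$ lie in $\{0,1,2\}$.

\begin{lemma}\label{recenter}
In type I, suppose that $p:=p_k$ and $p-1$ both occur as exponents in $S$. Then a translation of $w$ gives a chart of type I, adapted to $\F'$, in which $F_0$ has no term of $w$-exponent $p-1$.
\end{lemma}

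\begin{proof}
We have $m_k/m_{k-1}=cw/t^l$ with $c\in\R$, and $\theta:=l/n$ lies between $\lambda_\alpha$ and $\lambda_\beta$. Say $\lambda_\beta\le\theta\le\lambda_\alpha$. Let $m_k$ have least order on $\gamma$. Then $\lambda_\gamma\le\theta$, and the terms of $F_0$ of exponent greater than $p$ have greater order than $m_k$ on $\gamma$. This remains true when $w$ is given the order $\theta$. Hence
\[ (\partial_w^{\,p-1}F_0)(t,t^l\xi)=t^a\,(c_0+c_1\xi+O(t)),\qquad c_0c_1\neq0, \]
for some $a$. So $\partial_w^{\,p-1}F_0$ has a root $w=\psi(t)\in\R\{t\}$ of order $\theta$.

We replace $w$ by $w-\psi$ and $\eta$ by $\eta+\psi$. The new $w$ has order at least $\theta$ on $\alpha$ and at least $\lambda_\beta$ on $\beta$. The difference $w(\alpha)-w(\beta)$ still has order $\lambda_\beta$. So we get a chart of type I, with the same $M$ and $M_0$. It is adapted to $\F'$ if, in the old chart, the following holds for all $f\in\F'$:
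\begin{quote}
every term of $f/m_f$ which involves $w$ has positive order at $(\theta,\mu_\alpha)$.
\end{quote}

Suppose not, and let $f$ be the first member for which this fails. The property holds for units, and hence for $f_z$, by Lemma \ref{family}. The monomial $s\,m_{f_z}$ occurs in $f$, so its order on $\alpha$ is at least that of $m_f$. Therefore the offending term of $f$ is free of $s$. Let $t^bw^e$, $e\ge1$, be its monomial, and put $v:=m_f/t^{b+el}$. Then
\[ \nu_\alpha(v)\ge0>\nu_\beta(v). \]
In particular, the height $h$ of $f$ is positive. By Proposition \ref{count}, the group $M/\langle x,v\rangle$ has order $nh\le nH<2|\B|$. The products $f'$ and $G^2f'$, for $f'\in\F'$, give $2|\B|$ monomials which are distinct modulo $\langle x\rangle$. By Lemma \ref{pigeon}, $v\in M_0$. This contradicts $\nu_\beta(v)<0$.
\end{proof}

\begin{lemma}\label{sign}
In type I, suppose that $\vv$ has the same limit direction on both arcs and that exactly one term in $S$ involves $w$. Then $w$ has the same sign on both arcs.
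\end{lemma}

\begin{proof}
This term is $m_k$. On both arcs it is comparable with $|\vv|$, and it has the same sign on both. Since $\rho_1=0$ and $\nabla Q=(0,1)$, equations (\ref{jet}) and (\ref{jac}) give $\{F,Q\}\sim p_km_kQ/(ws)$. This dominates $FQ$. So $\{F,Q\}$ is not in $I$ and has the same sign on both arcs. As $Q$ and $s$ also keep their signs, so does $w$.
\end{proof}

\begin{lemma}\label{typeI}
In type I, we can achieve $|S|\le1$ by translations of $w$ which keep the chart adapted to $\F'$.
\end{lemma}

\begin{proof}
If $S$ has the exponents $\{0,1\}$, Lemma \ref{recenter} removes the exponent $0$. If the exponents $1$ and $2$ both occur, either at the start or after this step, it removes the exponent $1$. It remains to exclude the case of the exponents $\{0,2\}$.

In that case, $|T|>2n/3$ by Proposition \ref{count}. The row $T$ lies in a coset of the group $\langle t\rangle/\langle x\rangle$ of order $n$, so it meets each of its translates by this group. The monomial of $m_1$ is a power of $t$. Hence there are $f,f'\in\F'$, $e\in\Z$ and $c\in\R\setminus\{0\}$ with $x^ef/f'\sim cm_1$ on both arcs. Then
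\[ \big(f'Q_zF,\ f'QF_z,\ x^efQ_z\big)=f'Q_z\,\big((F,\ sF_s,\ cm_1)+o(|\vv|)\big). \]
After multiplication by $x^{-e}$ if $e<0$, the left-hand side is a vector in $A^3$ with an entry outside $I$. The factor $f'Q_z$ has the same sign on both arcs. By (\ref{jet}), $\vv$ therefore has the same limit direction on both arcs. So $m_2/m_1$ has the same finite non-zero limit, and $w$ has the same sign by Lemma \ref{sign}. Thus $w$ has the same leading term on both arcs, which the definition of a chart forbids.
\end{proof}

\begin{proposition}\label{step}
There is a chart adapted to $\F'\cup\{F\}$.
\end{proposition}

\begin{proof}
By Lemmas \ref{typeII} and \ref{typeI}, we may assume $|S|\le1$.

Suppose first that $S=\{m_1\}$. We have $(Q_zF,QF_z)=Q_z((F,sF_s)+o(|\vv|))$ and $Q_zF\notin I$. So $\vv=(m_1,\tau)$ has the same limit direction on both arcs. If the chart has type I and $m_1$ involves $w$, then by Lemma \ref{sign} we can make $w$ positive on both arcs, replacing it by $-w$ if necessary. We then regard the chart as one of type II, and we call this the \emph{transitional case}. All members of $\F'$ remain good, but an element $E$ has yet to be found. Now the monomial of $m_1$ lies in $M$ in every case, and that of $\tau/m_1$ is small or lies in $M_0$.

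Hence, whether $S$ is empty or not,
\[ F=m\,\big(P(u)+\text{small terms}\big),\qquad m\in M,\quad P(0)\neq0. \]

If $P(u_0)\neq0$, then $F$ is good, and we keep the chart. In the transitional case we take $E:=F$. This is allowed, because $m_F$ is the monomial of $m_1$, the first entry of $\nabla F$ is non-zero by (\ref{jet}), and $\nabla Q=(0,1)$.

If $P(u_0)=0$, then $P$ is not constant, so $\tau/m\in M_0$. Since $sF_s\sim\rho_2\tau$, the root $u_0$ is simple. We pass to the chart of Lemma \ref{newton} and take $F$ as the new $Q$. In type II, any member of $\F'$ whose new monomial involves $w'$ can serve as the new $E$. The old $E$ is such a member, if there was one. In the transitional case, $\tau/m_1$ involves $w$, and hence so do $u$ and $\chi$. Then the old $Q$ is such a member.
\end{proof}

\section{Connectedness for Smooth Affine Threefolds}

We can now prove the main result.

\begin{theorem}\label{main}
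Let $W$ be a non-singular three-dimensional affine real algebraic variety over $\R$, and let $\alpha,\beta\in\Sper\PW$ satisfy $\sep\neq\PW$. Let $\G\subset\PW$ be a finite set such that $g^3\notin\sep$ for all $g\in\G$. Then $\alpha$ and $\beta$ lie in a connected subset of $\Sper\PW$ on which no element of $\G$ vanishes.
\end{theorem}

\begin{proof}
By Theorem \ref{lowheight}, we may assume that we are in the situation of Section 3, and we have to show that $U_\alpha=U_\beta$. By Lemma \ref{start} and Proposition \ref{step}, there is a chart adapted to $\F$. Fix a small $x>0$, and join the corresponding points of the two arcs as follows.

In type II, we let $\log w$ and $\log|s|$ vary linearly. In type I, we first move $w$ linearly from $w(\alpha)$ to $0$, then $s$ from $s(\alpha)$ to $s(\beta)$, and finally $w$ from $0$ to $w(\beta)$.

On this path, $u$ stays between its two end values. Each small monomial which occurs is bounded in absolute value by the larger of its two end values. So every $f\in\F$ equals $m_f(P(u_0)+o(1))$, uniformly on the path as $x\to0$. Thus $f$ does not vanish there and stays positive. By Lemma \ref{family} c), no $g\in\G$ vanishes on the path. Hence $U_\alpha=U_\beta$, and $\tilde U_\alpha$ is the required set.
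\end{proof}

The passage to piecewise polynomial functions follows the argument of \cite{LMSS1}.

\begin{corollary}\label{PB}
Let $W$ be as in Theorem \ref{main}, and let $\varphi$ be a piecewise polynomial function on $W$.
\begin{enumerate}
\item[a)] If $\varphi$ is of class $C^2$, then $\varphi$ is sup-inf-definable.
\item[b)] In any case, $\varphi=\sup_i\inf_j\big(p_{ij}+\sqrt[3]{q_{ij}}\big)$ for finitely many $p_{ij},q_{ij}\in\PW$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a finite stratification of $W$ into connected Nash manifolds which is compatible with the pieces of $\varphi$. The closures of the open strata $V_k$ cover $W$, and $\varphi=\varphi_k\in\PW$ on $\overline{V_k}$. The ideal $\q_Z$ of a two-dimensional stratum $Z$ is a prime of height one.

Let $\alpha,\beta\in\Sper\PW$ and $I=\sep$. Choose $k,l$ such that $\alpha$ and $\beta$ lie in the constructible sets corresponding to $\overline{V_k}$ and $\overline{V_l}$. We claim that $(\varphi_k-\varphi_l)^3\in I$, and that $\varphi_k-\varphi_l\in I$ if $\varphi$ is of class $C^2$.

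We may assume that $I$ is proper. For each $Z$ with $\q_Z^3\not\subset I$, choose among finitely many generators of $\q_Z$ an element $g_Z$ of largest absolute value at $\alpha$. By convexity, $g_Z^3\notin I$. By Theorem \ref{main}, there is a connected component $U$ of $\{\prod g_Z\neq0\}$ with $\alpha,\beta\in\tilde U$. It meets $V_k$ and $V_l$, and it remains connected when the strata of dimension at most one are removed. So $\varphi_k-\varphi_l$ is a sum of differences $a=\varphi_i-\varphi_j$, where $\overline{V_i}\cap\overline{V_j}$ contains a two-dimensional stratum $Z$ meeting $U$. For each of these, $a\in\q_Z$ and $\q_Z^3\subset I$. By convexity, $(\varphi_k-\varphi_l)^3\in I$.

If $\varphi$ is of class $C^2$, then $a$ vanishes to order three along $Z$, so it lies in the symbolic power $\q_Z^{(3)}$. At every point of $W$, the ideal $\q_Z$ is locally principal, so its symbolic and ordinary powers agree there. Hence the ideal $(\q_Z^3:a)$ has no real zero. By the real Nullstellensatz, it contains an element $1+\sigma$, where $\sigma$ is a sum of squares. Thus $(1+\sigma)a\in I$, and $a\in I$ by convexity. This proves the claim.

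For a), Proposition \ref{madden} b) gives $h\in\PW$ with $h(\alpha)\ge|\varphi_k-\varphi_l|(\alpha)$ and $h(\beta)\le0$. Then $\varphi_l+h$ is $\ge\varphi$ at $\alpha$ and $\le\varphi$ at $\beta$. For b), we apply the same statement to $(\varphi_k-\varphi_l)^3$ and use $\varphi_l+\sqrt[3]{h}$. In both cases, Proposition \ref{madden} c) completes the proof.
\end{proof}

\end{document}
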